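\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\Cr}{\mathcal C}
\newcommand{\St}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[A short proof of the isolation of Allen--Cahn local minimizers]{A short proof of the isolation of scalar Allen--Cahn local minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le recently proved that the scalar Allen--Cahn functional on a bounded Lipschitz domain has finitely many stable critical points, each isolated among all critical points, and deduced that its $L^1$-local minimizers are isolated. We give a short, self-contained proof. Adding the mass $\int_\Omega u\,dx$ to the Allen--Cahn operator produces one map that is locally invertible at every stable critical point, degenerate or not. As a result, no spectral theory, Lyapunov--Schmidt reduction, or Harnack inequality is needed.
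\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

This paper gives a short proof of the theorem by which Le \cite{Le} settled a question of Kohn and Sternberg \cite{KS} on local minimizers of the Allen--Cahn functional.

\medskip

Fix $\e>0$ and a bounded, connected, open set $\Omega\subset\R^n$ $(n\geq2)$ with Lipschitz boundary. The Allen--Cahn functional is
\[
 F_\e(u)=\int_\Omega\Big[\e|Du|^2+\e^{-1}(1-u^2)^2\Big]\,dx
 \qquad\text{for }u\in H^1(\Omega)\cap L^4(\Omega),
\]
with $F_\e=\infty$ on the rest of $L^1(\Omega)$.

\begin{defn}\label{def_local}
A function $u\in L^1(\Omega)$ is an \emph{$L^1$-local minimizer} of $F_\e$ if, for some $\delta>0$, we have $F_\e(u)\leq F_\e(v)$ for all $v$ with $0<\|v-u\|_{L^1(\Omega)}\leq\delta$. It is an \emph{isolated} $L^1$-local minimizer if $\delta$ can be chosen so that $F_\e(u)<F_\e(v)$ for all such $v$.
\end{defn}

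Nonconstant local minimizers do not exist on convex domains (Casten--Holland \cite{CH}, Matano \cite{Matano}), but they do on some nonconvex ones \cite{Matano}. For small $\e$, Kohn and Sternberg \cite[Theorem 2.1]{KS} found an $L^1$-local minimizer of $F_\e$ near any isolated $L^1$-local minimizer of the area functional. They asked in \cite[Remark 2.3]{KS} whether it is isolated in turn. Le obtained a positive answer from a result on all stable critical points, which we now describe.

\medskip

Put $f(s)=2\e^{-2}(s^3-s)$. The Euler--Lagrange equation of $F_\e$ reads
\begin{equation}\label{eq:pde}
 -\Delta u+f(u)=0\quad\text{in }\Omega,\qquad \p_\nu u=0\quad\text{on }\p\Omega.
\end{equation}
A \emph{critical point}, or finite-energy weak solution, is a function $u\in H^1(\Omega)\cap L^4(\Omega)$ with
\begin{equation}\label{eq:weak}
 \int_\Omega\big[Du\cdot D\psi+f(u)\psi\big]\,dx=0
 \qquad\text{for all }\psi\in H^1(\Omega)\cap L^4(\Omega).
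\end{equation}
For $v\in L^\infty(\Omega)$ and $\psi\in H^1(\Omega)$, set
\[
 Q_v(\psi)=\int_\Omega\big[|D\psi|^2+f'(v)\psi^2\big]\,dx.
\]
A weak solution $u$ is \emph{stable} if it is bounded and $Q_u\geq0$ on $H^1(\Omega)$. Our equation and quadratic form are those of \cite{Le} divided by $\e^2$.

\begin{thm}[\cite{Le}, Theorem 1.4]\label{thm:main}
For $\Omega$ and $\e$ as above:
\begin{enumerate}
\item Problem \eqref{eq:pde} has finitely many stable weak solutions.
\item Each of them is an isolated point of the set of all finite-energy weak solutions, for the $L^\infty(\Omega)$ topology as well as for the $L^1(\Omega)$ topology.
\item The functional $F_\e$ has finitely many $L^1$-local minimizers, and all of them are isolated $L^1$-local minimizers.
\end{enumerate}
\end{thm}

\noindent
{\bf Notation.} We write $\Cr$ for the set of critical points, $\St$ for the set of stable ones, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The \emph{mass} of $v$ is $M(v)=\int_\Omega v\,dx$. Real numbers are identified with constant functions on $\Omega$.

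\subsection*{Mechanism of the proof}
The linearization of \eqref{eq:pde} at $u\in\St$ may have a kernel. We therefore work with the map
\begin{equation}\label{eq:Phi}
 \Phi(v)=-\Delta v+f(v)+M(v).
\end{equation}
Its linearization at $u$ has the quadratic form $Q_u(\psi)+M(\psi)^2$. This form is positive definite for every $u\in\St$, because a function with $Q_u(\psi)=0$ cannot change sign. So $\Phi$ has an analytic local inverse, and the critical points near $u$ correspond to the solutions of the scalar equation
\[
 M(\Phi^{-1}(t))=t.
\]
If $u$ is not isolated, this equation holds for all $t$ near $M(u)$. We deduce that the masses of the nonisolated stable critical points form an open subset of $\R$. That subset is also compact, so it is empty.

\medskip

The overall plan comes from \cite{Le}: a nonisolated stable critical point yields an analytic curve of such points, and the mass then gives a contradiction. We also take from there Lemma~\ref{lem:EL}, the use of an interpolation inequality for compactness, and the deduction of (iii). Le's plan draws on the ordered arcs of fixed points in analytic monotone dynamical systems, due to Jiang--Yu \cite{JY}; see also Hirsch \cite{Hirsch} and Hirsch--Smith \cite{HS}.

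The simplification lies in using \eqref{eq:Phi}. The proof in \cite{Le} separates the cases $\lambda_1>0$ and $\lambda_1=0$ for the first eigenvalue of the linearized operator. In the second case it identifies a kernel and a range, builds two projections, and performs a Lyapunov--Schmidt reduction. It relies on the spectral theorem, the boundedness of eigenfunctions, interior regularity, the Harnack inequality, and the min--max continuity of $\lambda_1$ and $\lambda_2$. All of these steps are absent here. In particular, with no eigenfunction to bound, we can replace the De Giorgi iteration for Schr\"odinger operators in \cite[Lemma 2.2]{Le} by a brief estimate for $I-\Delta$.

Our devices have classical precedents. Making a Fredholm operator invertible by a finite-rank correction is the idea of E.~Schmidt's lemma; see \cite{VT}. That correction is built from the kernel and cokernel, whereas ours is explicit and is the same at all points of $\St$. Continuation in the average of the solution, with an unknown constant on the right-hand side, appears for example in Korman \cite{Korman}.

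\medskip

Section \ref{sec:prelim} treats the compactness of $\Cr$ and the positivity of the second variation on functions of zero mass. Section \ref{sec:mass} inverts $\Phi$, and Section \ref{sec:final} concludes the proof.

\section{Bounded critical points and the second variation}\label{sec:prelim}

In this section we use the chain rule for truncations and two embeddings valid on bounded Lipschitz domains: $H^1(\Omega)\subset L^{2n/(n-1)}(\Omega)$ is continuous and $H^1(\Omega)\subset L^2(\Omega)$ is compact \cite[Lemma 7.6 and Theorem 7.26]{GT}.

\subsection{Boundedness and stability of local minimizers}

\begin{lem}\label{lem:EL}
Each $u\in\Cr$ satisfies $|u|\leq1$, and \eqref{eq:weak} holds for all $\psi\in H^1(\Omega)$. Each $L^1$-local minimizer of $F_\e$ belongs to $\St$.
\end{lem}

\begin{proof}
Since $f>0$ on $(1,\infty)$, the choice $\psi=(u-1)_+$ in \eqref{eq:weak} gives $u\leq1$. As $-u\in\Cr$, we also have $u\geq-1$. Thus $f(u)$ is bounded, and \eqref{eq:weak} extends to $H^1(\Omega)$ by density.

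A local minimizer $u$ has finite energy because $F_\e$ is finite on a dense subset of $L^1(\Omega)$. For $\psi\in H^1(\Omega)\cap L^4(\Omega)$, the polynomial $t\mapsto F_\e(u+t\psi)/(2\e)$ has a local minimum at $0$. Its first derivative there is the integral in \eqref{eq:weak}, so $u\in\Cr$. Its second derivative there is $Q_u(\psi)$, so $u\in\St$ by density.
\end{proof}

\subsection{The Neumann Laplacian and compactness}

Let $X$ consist of the functions $v\in H^1(\Omega)$ for which there is a function in $L^\infty(\Omega)$, denoted by $\Delta v$, such that
\[
 \int_\Omega Dv\cdot D\psi\,dx=-\int_\Omega(\Delta v)\psi\,dx
 \qquad\text{for all }\psi\in H^1(\Omega).
\]
By the Riesz representation theorem in $H^1(\Omega)$, the map $I-\Delta:X\to L^\infty(\Omega)$ is bijective. We give $X$ the norm $\|v\|_X=\|v-\Delta v\|_\infty$. Then $I-\Delta$ is an isometry, $X$ is a Banach space, and $\|v\|_{H^1(\Omega)}\leq|\Omega|^{1/2}\|v\|_X$.

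The next proof uses a classical differential inequality for level sets; compare \cite[Chapter 2, Section 5]{LU}.

\begin{lem}[Compactness]\label{lem:compact}
The space $X$ embeds compactly in $L^\infty(\Omega)$. Moreover,
\[
 \Cr=\{u\in X:\Delta u=f(u)\},
\]
and this set is compact in $X$.
\end{lem}

\begin{proof}
Below, $c$ and $C$ are positive constants depending only on $\Omega$. Let $\|v\|_X\leq1$. For $k\geq0$, put
\[
 w=(v-k)_+,\qquad \mu(k)=|\{v>k\}|,\qquad
 y(k)=\int_\Omega w\,dx=\int_k^\infty\mu(s)\,ds.
\]
Since $w^2\leq vw$, we have $\|w\|_{H^1(\Omega)}^2\leq\int_\Omega(v-\Delta v)w\,dx\leq y$. The H\"older and Sobolev inequalities give
\[
 y^2\leq\|w\|_{2n/(n-1)}^2\,\mu^{\frac{n+1}{n}}\leq Cy\,\mu^{\frac{n+1}{n}}.
\]
The function $y$ is Lipschitz with $y'=-\mu$ a.e., so $(y^{1/(n+1)})'\leq-c$ a.e.\ on $\{y>0\}$. Hence $y(k)=0$, that is, $v\leq k$, for $k=c^{-1}y(0)^{1/(n+1)}$. Treating $-v$ in the same way, we obtain
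\begin{equation}\label{eq:interp}
 \|v\|_\infty\leq C\|v\|_1^{1/(n+1)}\qquad\text{whenever }\|v\|_X\leq1.
\end{equation}
A sequence with $\|v_j\|_X\leq1/2$ is bounded in $H^1(\Omega)$, so a subsequence is Cauchy in $L^1(\Omega)$. By \eqref{eq:interp}, that subsequence is Cauchy in $L^\infty(\Omega)$. This proves the first assertion.

The description of $\Cr$ now follows from Lemma \ref{lem:EL}. If $u_j\in\Cr$, then
\[
 (I-\Delta)u_j=u_j-f(u_j),\qquad |u_j|\leq1.
\]
So $\{u_j\}$ is bounded in $X$, and a subsequence converges in $L^\infty(\Omega)$. The same equation shows that this subsequence converges in $X$ and that its limit lies in $\Cr$.
\end{proof}

\subsection{The second variation on functions of zero mass}

The following lemma adapts the classical argument that a ground state has one sign. Its last step is a truncated version of the logarithmic test function proof of the strong maximum principle; see \cite{BP}.

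\begin{lem}[Positivity at zero mass]\label{lem:positive}
Let $u\in\St$. If $v$ is sufficiently close to $u$ in $L^\infty(\Omega)$, then
\[
 Q_v(\psi)>0\qquad\text{for all }\psi\in H^1(\Omega)\setminus\{0\}\text{ with }M(\psi)=0.
\]
\end{lem}

\begin{proof}
Otherwise, there are $v_j\to u$ in $L^\infty(\Omega)$ and $\psi_j\in H^1(\Omega)$ with $\|\psi_j\|_2=1$, $M(\psi_j)=0$, and $Q_{v_j}(\psi_j)\leq0$. Then $\|D\psi_j\|_2^2\leq\|f'(v_j)\|_\infty$, so a subsequence converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Its limit $\psi$ satisfies
\[
 \|\psi\|_2=1,\qquad M(\psi)=0,\qquad Q_u(\psi_+)+Q_u(\psi_-)=Q_u(\psi)\leq0.
\]
Since $Q_u\geq0$, the function $w=\psi_+$ has $Q_u(w)=0$ and minimizes $Q_u$. Hence
\[
 \int_\Omega\big[Dw\cdot D\eta+f'(u)w\eta\big]\,dx=0\qquad\text{for all }\eta\in H^1(\Omega).
\]
Test this with $\eta_\delta=(1-w/\delta)_+$, where $\delta>0$. As $Dw\cdot D\eta_\delta=-\delta|D\eta_\delta|^2$, we get
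\[
 \int_\Omega|D\eta_\delta|^2\,dx=\int_\Omega f'(u)\,\frac{w}{\delta}\,\eta_\delta\,dx
 \leq\|f'(u)\|_\infty\,|\{0<w<\delta\}|\longrightarrow0\qquad\text{as }\delta\to0.
\]
The functions $\eta_\delta$ converge in $L^2(\Omega)$ to the indicator function of $\{\psi\leq0\}$. This indicator function therefore has zero weak gradient, and it is constant because $\Omega$ is connected. Thus $\psi\leq0$ a.e.\ or $\psi>0$ a.e. Both are impossible for a nonzero function of zero mass.
\end{proof}

\section{The mass as an analytic parameter}\label{sec:mass}

We need two textbook facts about maps between real Banach spaces.
\begin{itemize}
\item \emph{Fredholm alternative} \cite[Theorem 6.6 and Corollary 2.7]{Brezis}. If the sum of an isomorphism and a compact linear operator is injective, then it is an isomorphism.
\item \emph{Analytic inverse function theorem} \cite[Section 15.1]{Deimling}. If $\Phi$ is real analytic and $\Phi'(u)$ is an isomorphism, then $\Phi$ maps an open neighborhood of $u$ bijectively onto an open neighborhood of $\Phi(u)$, with a real analytic inverse.
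\end{itemize}

By Lemma \ref{lem:compact}, formula \eqref{eq:Phi} defines a continuous cubic polynomial map $\Phi:X\to L^\infty(\Omega)$. In particular, $\Phi$ is real analytic. For $v\in X$,
\begin{equation}\label{eq:critical}
 v\in\Cr\quad\Longleftrightarrow\quad\Phi(v)=M(v).
\end{equation}
Let $\K$ be the set of points of $\St$ that are not isolated in $\Cr$ for the topology of $X$.

\begin{prop}[Openness of the set of masses]\label{prop:open}
The set $M(\K)$ is open in $\R$.
\end{prop}

\begin{proof}
Let $u\in\K$ and $t_0=M(u)$, so that $\Phi(u)=t_0$. By Lemma \ref{lem:compact}, the derivative
\[
 \Phi'(u)h=-\Delta h+f'(u)h+M(h)
\]
differs from the isomorphism $I-\Delta$ by a compact operator. If $\Phi'(u)h=0$, then testing with $h$ gives
\[
 Q_u(h)+M(h)^2=0.
\]
Both terms vanish by stability, so $h=0$ by Lemma \ref{lem:positive}. Thus $\Phi'(u)$ is an isomorphism. Applying the local inverse of $\Phi$ to constant functions, we obtain an injective analytic curve
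\[
 \gamma(t)=\Phi^{-1}(t)\in X,\qquad\gamma(t_0)=u,
\]
on an open interval $J$ containing $t_0$.

\medskip

Choose $u_j\in\Cr\setminus\{u\}$ with $u_j\to u$ in $X$, and let $t_j=M(u_j)$. Then $t_j\to t_0$, and $\Phi(u_j)=t_j$ by \eqref{eq:critical}. For large $j$, it follows that $u_j=\gamma(t_j)$ and $t_j\neq t_0$. So the zeros of the real analytic function $M(\gamma(t))-t$ accumulate at $t_0$, and the identity theorem gives
\begin{equation}\label{eq:mass}
 M(\gamma(t))=t=\Phi(\gamma(t))\qquad\text{for all }t\in J.
\end{equation}
By \eqref{eq:critical}, the curve lies in $\Cr$. Since $\gamma$ is continuous and injective, none of its points is isolated in $\Cr$.

\medskip

It remains to check stability. Differentiating \eqref{eq:mass} shows that $h=\gamma'(t)\in X$ satisfies
\[
 M(h)=1,\qquad-\Delta h+f'(\gamma(t))h=0.
\]
By the second equation, adding a multiple of $h$ to $\psi\in H^1(\Omega)$ does not change $Q_{\gamma(t)}(\psi)$. By the first, $\psi-M(\psi)h$ has zero mass. For $t$ near $t_0$, Lemma \ref{lem:positive} therefore yields
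\[
 Q_{\gamma(t)}(\psi)=Q_{\gamma(t)}\big(\psi-M(\psi)h\big)\geq0
 \qquad\text{for all }\psi\in H^1(\Omega).
\]
For these $t$ we have $\gamma(t)\in\K$, and so $t\in M(\K)$ by \eqref{eq:mass}.
\end{proof}

\section{Finiteness and isolation}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\St$ is closed in $\Cr$, because $u\mapsto Q_u(\psi)$ is continuous for each $\psi$. The nonisolated points of $\Cr$ also form a closed set. By Lemma \ref{lem:compact}, $\St$ and $\K$ are thus compact. Hence $M(\K)$ is a compact subset of $\R$, and it is open by Proposition \ref{prop:open}. We conclude that $\K=\emptyset$.

So every point of the compact set $\St$ is isolated in $\Cr$, which gives (i). Since $\Cr$ is compact in $X$, its continuous injections into $L^\infty(\Omega)$ and $L^1(\Omega)$ are homeomorphisms onto their images. This gives (ii).

For (iii), the finiteness follows from (i) and Lemma \ref{lem:EL}. Let $u$ be an $L^1$-local minimizer, with $\delta$ as in Definition \ref{def_local}. By (ii), there is $\delta_*\in(0,\delta)$ such that no other critical point lies within $L^1$-distance $\delta_*$ of $u$. Suppose that $\|v-u\|_1\leq\delta_*$ and $F_\e(v)\leq F_\e(u)$. Then $v$ minimizes $F_\e$ on the $L^1$-ball of radius $\delta-\delta_*$ centered at $v$. Lemma \ref{lem:EL} gives $v\in\Cr$, so $v=u$. Therefore $u$ is an isolated $L^1$-local minimizer.
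\end{proof}

\begin{rem}
We close by locating the two essential hypotheses.
\begin{enumerate}
\item The analyticity of $f$ serves only to obtain \eqref{eq:mass}. Smoothness would not suffice, as the example in \cite[Remark 4.2]{Le} shows.
\item The scalar structure is essential in Lemma \ref{lem:positive}. Once that lemma and compactness are available, the argument uses no ordering of solutions and no sign of $\gamma'$.
\end{enumerate}
\end{rem}

\end{document}
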